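\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{mainteo}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matH}{\mathbb{H}}

\title{Non-consecutive exceptional surgeries\\ on hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture that the integers giving non-hyperbolic surgeries on a hyperbolic knot in $S^3$ are consecutive. The counterexamples are Dehn fillings of two 4-cusped manifolds, each obtained by drilling one curve from the ``magic'' 3-manifold. The analysis of these fillings gives the following:
\begin{itemize}
\item For every even integer $e$, infinitely many hyperbolic knots have $e$ and $e+2$ as their only non-trivial exceptional slopes;
\item A conjecture of Ichihara and Mattman, relating exceptional slopes to boundary slopes, is false;
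\item The exterior of a hyperbolic link in $S^3$ can contain an essential pair of pants none of whose boundary slopes is integral or meridional.
\end{itemize}

\noindent MSC (2020): 57K10 (primary), 57K30, 57K32 (secondary).
\end{abstract}

This paper concerns the way the exceptional slopes of a hyperbolic knot in $S^3$ are arranged on the real line. A slope is \emph{exceptional} if the surgery along it is not hyperbolic.

In the familiar examples the integral exceptional slopes form an unbroken string. They are $-4,\ldots,4$ for the figure-8 knot and $16,\ldots,20$ for the $(-2,3,7)$ pretzel knot. They are $n,\ldots,n+3$ for the knots that Martelli and Petronio~\cite{MP} obtained by filling the exterior $N$ of the 3-component chain link, known as the magic manifold. The three toroidal slopes of the knots in~\cite{Te} are also consecutive integers. We show that gaps nevertheless occur.

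\paragraph{A gap between two toroidal surgeries}
According to a conjecture attributed to Teragaito (see~\cite{IM}), the integral exceptional slopes of every hyperbolic knot in $S^3$ are consecutive. We are not aware of any earlier counterexample. Our main result is:

\begin{mainteo}\label{gap:teo}
Let $e$ be an even integer. There are infinitely many hyperbolic knots in $S^3$ whose set of exceptional slopes is precisely $\{\infty,e,e+2\}$. The surgeries along $e$ and $e+2$ are toroidal, and the surgery along $e+1$ is hyperbolic.
\end{mainteo}

A gap between toroidal slopes cannot be much wider. Gordon and Wu~\cite{GW} listed the hyperbolic knots having two toroidal slopes at distance at least $4$. Their exteriors are fillings of $N$, and when both slopes are integral the tables of~\cite{MP} show that all the integers in between are exceptional. We do not know whether a gap can occur at distance $3$, or whether Theorem~\ref{gap:teo} holds for odd $e$.

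\paragraph{Boundary slopes}
Ichihara and Mattman~\cite{IM} proposed, and supported with extensive evidence, a more precise conjecture. If a hyperbolic knot has a non-trivial exceptional slope, it should have boundary slopes $b_1\leqslant b_2$, each non-integral or toroidal, such that:
\begin{enumerate}
\item all the non-trivial exceptional slopes lie in $[\lfloor b_1\rfloor,\lceil b_2\rceil]$;
\item all the integers $k$ with $\lceil b_1\rceil\leqslant k\leqslant\lfloor b_2\rfloor$ are exceptional.
\end{enumerate}

\begin{mainteo}\label{boundary:teo}
For the knots of Theorem~\ref{gap:teo}, no real numbers $b_1\leqslant b_2$ satisfy both these conditions.
\end{mainteo}

\paragraph{Pants with non-integral slopes}
Our knots are drawn on a pair of pants that sits in $S^3$ in an unusual way.

\begin{mainteo}\label{pants:teo}
There are hyperbolic $3$-component links in $S^3$ whose exterior contains an essential pair of pants meeting each boundary torus in a slope that is neither integral nor meridional.
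\end{mainteo}

Eudave-Mu\~noz and Ozawa~\cite{EO} characterized the non-hyperbolic links with this property, and conjectured that there are no hyperbolic ones. Theorem~\ref{pants:teo} is just an observation on the tables of~\cite{MP}, but the whole construction depends on it.

\paragraph{Origin of the method}
The strategy comes from~\cite{MP}. One recognizes the degenerate fillings of a single parent manifold with several cusps, and then fills the spare cusps so as to get infinitely many knots with prescribed surgeries. The exceptional slopes of $N$ itself are $\infty,-3,-2,-1,0$, so they have no gap. Our parent is $N$ minus a one-crossing curve lying near a pair of pants. The surgery in the gap turns out to be again a filling of $N$, and the classification in~\cite{MP} certifies that it is hyperbolic.

The fact that a one-crossing knot in a product has a surgery giving back a product is known. It appears in the work of Ni~\cite{Ni}, and it underlies the ``lashings'' of Baker and Luecke~\cite{BL}; we prove it again in the form we need. The cutting and pasting along pants is due to Adams~\cite{Ad}. The count we use to establish hyperbolicity is an elementary instance of the combinatorial area of Casson and Lackenby~\cite{La}.

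\paragraph{Structure of the paper}
In Section~\ref{main:section} we define the parent manifolds and the knots, state three theorems on their fillings, and deduce Theorems~\ref{gap:teo} to~\ref{pants:teo}. The three theorems are proved in Section~\ref{proofs:section}. The classifications we quote from~\cite{MP,MPR} were obtained with the help of a computer, but no further computer calculation is needed.

\section{Fillings of the parent manifolds}\label{main:section}

\subsection{Main results}
We begin with some notation.

\paragraph{Slopes and fillings}
On a link exterior we use the (meridian, longitude) bases $(\mu_i,\lambda_i)$, so that slopes are elements of $\matQ\cup\{\infty\}$. The \emph{distance} of two slopes is their geometric intersection number, so the denominator of a slope is its distance from $\infty$. The symbol $\bullet$ marks a cusp left unfilled. A compact manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. For $p,q\geqslant2$ we write $D(p,q)$ for any Seifert manifold over the disc with two exceptional fibres, of orders $p$ and $q$. Its boundary is incompressible.

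\paragraph{The chain link}
Let $C_1\cup C_2\cup C_3$ be the chain link of~\cite{MP}, oriented so that all its linking numbers are $+1$. Its exterior $N$ has boundary tori $T_1,T_2,T_3$. The component $C_1$ bounds a disc that meets $C_2$ and $C_3$ once each. This disc intersects $N$ in a pair of pants $P$, whose boundary curves $c_i\subset T_i$ have slopes $0,\infty,\infty$. We fix a product neighbourhood $H=P\times[0,1]$ of $P$ in $N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (0,0) ellipse (3.1 and 1.6);
\draw (-1.4,0) circle (.33);
\draw (1.4,0) circle (.33);
\draw[very thick] (.13,-.14) .. controls (1,-1.1) and (2.3,-1) .. (2.3,0)
 .. controls (2.3,1) and (1,1.1) .. (0,0)
 .. controls (-1,-1.1) and (-2.3,-1) .. (-2.3,0)
 .. controls (-2.3,1) and (-1,1.1) .. (-.13,.14);
\draw[dashed] (0,1.6)--(0,-1.6);
\node at (-1.4,0) {$c_2$};
\node at (1.4,0) {$c_3$};
\node at (3.4,0) {$c_1$};
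\node at (.2,1.15) {$\delta$};
\node at (-1.3,1.08) {$C_4$};
\end{tikzpicture}
\caption{\footnotesize The diagram of $C_4$ on $P$, and the arc $\delta$.}\label{curve:fig}
\end{figure}

\paragraph{The fourth component}
Draw on $P$ a closed curve with one double point, whose two loops are parallel to $c_2$ and $c_3$, as in Fig.~\ref{curve:fig}. Turning the double point into a crossing of sign $\sigma=\pm1$ we get a knot $C_4\subset H$. It is trivial in $S^3$, and we orient it so that its linking numbers with $C_1,C_2,C_3$ are $0,1,-1$. We denote by $Z_\sigma$ the exterior of $C_1\cup\dots\cup C_4$, and by $T_4$ its new boundary torus.

\bigskip

Of course the filling of $T_4$ along $\infty$ gives back $N$. The first statement describes three more special slopes on $T_4$, and the second one deals with the others.

\begin{teo}\label{special:teo}
Let $\alpha_2,\alpha_3$ be slopes with denominators $q_2,q_3\geqslant2$. Then:
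\begin{enumerate}
\item $Z_{+1}(-2,\alpha_2,\alpha_3,+1)=N(-2/3,\alpha_2-2,\alpha_3-2)$, and\\
$Z_{-1}(-2,\alpha_2,\alpha_3,-1)=N(2,\alpha_2+2,\alpha_3+2)$;
\item $Z_\sigma(-2,\alpha_2,\alpha_3,2\sigma)=D(2,2)\cup N(\bullet,\alpha_2',\alpha_3')$, where $\alpha_i'-\alpha_i\in\matZ$;
\item $Z_\sigma(-2,\alpha_2,\alpha_3,0)=D(q_2,q_3)\cup G_\sigma$, where $G_\sigma$ depends on $\sigma$ only, is irreducible, and is bounded by an incompressible torus.
\end{enumerate}
\end{teo}

\begin{teo}\label{hyperbolic:teo}
The manifold $Z_\sigma(-2,\alpha_2,\alpha_3,\alpha_4)$ is hyperbolic whenever the following conditions hold:
\begin{itemize}
\item each of $\alpha_2,\alpha_3$ is either $\bullet$ or a slope with denominator at least $3$;
\item $\alpha_4$ is either $\bullet$ or a slope other than $\infty,0,\sigma,2\sigma$;
\item at least one of $\alpha_2,\alpha_3,\alpha_4$ is $\bullet$.
\end{itemize}
\end{teo}

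\paragraph{The knots}
Given integers $j$ and $n\geqslant4$, we set
\begin{equation}\label{param:eqn}
s=3j+1,\qquad u=2j+1-ns,\qquad \beta_2=-2+\frac1n,\qquad\beta_3=-2+\frac su.
\end{equation}
These numbers satisfy
\begin{equation}\label{det:eqn}
3u+3ns-2s=1,
\end{equation}
so $s$ and $u$ are coprime. Since $|2j+1|\leqslant|s|$, we also have $|u|\geqslant n-1\geqslant3$.

\begin{teo}\label{knots:teo}
We have $N(-2,\beta_2,\beta_3)=S^3$. Let $K=K_\sigma(j,n)$ be the image of $C_4$ in this $3$-sphere. Then:
\begin{enumerate}
\item $K$ is hyperbolic and has the surgeries shown in Table~\ref{knots:table};
\item there is a constant $n_0$ such that for $n\geqslant n_0$ the only exceptional slopes of $K$ are $\infty$ and the two toroidal slopes in the table;
\item for fixed $\sigma$ and $j$, infinitely many of the knots $K_\sigma(j,n)$ are distinct.
\end{enumerate}
\end{teo}

\begin{table}[ht]
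\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c||l|l}
$\sigma$ & slope & surgered manifold & type\\ \hline\hline
$-1$ & $4j$ & $D(2,2)\cup N(\bullet,\beta_2',\beta_3')$ & toroidal\\
 & $4j+1$ & $N(2,\beta_2+2,\beta_3+2)$ & hyperbolic\\
 & $4j+2$ & $D(n,|u|)\cup G_{-1}$ & toroidal\\ \hline
$+1$ & $4j+2$ & $D(n,|u|)\cup G_{+1}$ & toroidal\\
 & $4j+3$ & $N(-2/3,\beta_2-2,\beta_3-2)$ & hyperbolic\\
 & $4j+4$ & $D(2,2)\cup N(\bullet,\beta_2',\beta_3')$ & toroidal
\end{tabular}
\caption{\footnotesize Three consecutive surgeries on $K_\sigma(j,n)$. The slopes in the second column refer to the meridian and longitude of this knot, and $\beta_i'-\beta_i\in\matZ$.}\label{knots:table}
\end{table}

\paragraph{Sketch of the proofs}
The two checkerboard surfaces of Fig.~\ref{curve:fig} have slopes $0$ and $2\sigma$ on $C_4$. After surgery they become an annulus joining $c_2$ to $c_3$ and a M\"obius strip bounded by $c_1$. Since each $c_i$ winds at least twice around the adjacent filling solid torus, these two surfaces give rise to the Seifert blocks of Theorem~\ref{special:teo}. The intermediate slope $\sigma$ turns $H$ into a product again, so it only changes the filling coefficients of $N$. For any other slope $\alpha_4\neq\infty$, the two copies of $P$ that bound $H$ are totally geodesic, and an Euler characteristic count shows that filling the other cusps creates no small essential surface.

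\subsection{Some consequences}

\paragraph{Gaps}
To prove Theorem~\ref{gap:teo}, take $\sigma=-1$ if $e=4j$ and $\sigma=+1$ if $e=4j+2$. By Theorem~\ref{knots:teo} the knots $K_\sigma(j,n)$ with $n\geqslant n_0$ are as required.\qed

\medskip

We do not estimate $n_0$, but the gap is present for all $n\geqslant4$. For instance, $K_{-1}(0,4)$ is a hyperbolic knot in $N(-2,-7/4,-7/3)=S^3$. Its surgeries along $0$ and $2$ are toroidal, while its surgery along $1$ is the hyperbolic homology sphere $N(2,1/4,-1/3)$.

\paragraph{Boundary slopes}
We turn to Theorem~\ref{boundary:teo}. Since $e$ and $e+2$ are exceptional, the first condition gives $\lfloor b_1\rfloor\leqslant e$ and $\lceil b_2\rceil\geqslant e+2$. Therefore $\lceil b_1\rceil\leqslant e+1\leqslant\lfloor b_2\rfloor$, and the second condition fails for $k=e+1$.\qed

\paragraph{Pants}
For Theorem~\ref{pants:teo}, consider the cores of the three filling solid tori in $N(-2,\beta_2,\beta_3)=S^3$. They form a link with exterior $N$, whose meridians are at distance $2$, $n$, $|u|$ from $c_1$, $c_2$, $c_3$. The surface $P$ is essential, as recalled in~(C) below.\qed

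\section{Proofs of the main results}\label{proofs:section}

We use Thurston's hyperbolization theorem for Haken manifolds and his hyperbolic Dehn filling theorem~\cite{Th}, together with the following facts.

\paragraph{Quoted results}
\begin{description}
\item[(A)] (Martelli and Petronio~\cite[Section~1]{MP}.) The manifold $N$ is hyperbolic. A partial or closed filling of $N$ is hyperbolic unless one of the following occurs: one of the slopes lies in $\{\infty,-3,-2,-1,0\}$; two of the slopes form one of the pairs $(1,1)$, $(-4,-1/2)$, $(-3/2,-5/2)$; the three slopes form one of $14$ listed triples, in which all the denominators are at most $3$.

Moreover $N(-2,\bullet,\bullet)$ is Seifert fibred over the annulus, and the fibre has slope $-2$ on both boundary tori. The manifold $N(-2,-2+1/n,t/u)$ is a lens space whose first homology has order $|3n(t+2u)-2t-u|$, and it is $S^3$ when this number is $1$.

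\item[(B)] (Neumann and Reid~\cite{NR}; Martelli, Petronio, and Roukema~\cite{MPR}.) The minimally twisted $4$-chain link of~\cite{MPR}, which is the one that differs by a half twist from the non-hyperbolic $4$-chain link, is hyperbolic. It has precisely four exceptional slopes on each cusp.

\item[(C)] (Adams~\cite{Ad}.) A properly embedded pair of pants in an orientable hyperbolic $3$-manifold, with essential boundary curves, is incompressible and isotopic to a totally geodesic one. Suppose that two such manifolds each contain such a pair of pants, meeting three distinct cusps. Cut both open, and glue them along the copies of the pants, matching the three boundary curves in the same way on both copies. The resulting \emph{belted sum} is hyperbolic, and the two copies are totally geodesic in it.

\item[(D)] (Gabai~\cite[Theorem~1.8 and Corollary~2.4]{Ga}.) Let $T$ be a boundary torus of a hyperbolic $3$-manifold $X$ having at least two cusps. Let $F$ be a Thurston norm minimizing surface that represents a non-zero class in $H_2(X,\partial X)$ and is disjoint from $T$. For all the slopes $\gamma$ on $T$ but at most one, $X(\gamma)$ is irreducible and $F$ is norm minimizing in $X(\gamma)$.

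\item[(E)] (Lackenby and Meyerhoff~\cite{LM}.) Two exceptional slopes on a $1$-cusped hyperbolic $3$-manifold have distance at most $8$.
\end{description}

If $k$ is a simple closed curve on the boundary of a manifold $Y$, we write $Y[k]$ for $Y$ with a $2$-handle attached along $k$. Suppose that $k$ lies on a surface splitting a manifold into $Y_1$ and $Y_2$. It is well known that the surgery on $k$ along the framing given by this surface produces $Y_1[k]\cup Y_2[k]$.

The proofs of Theorems~\ref{special:teo}, \ref{hyperbolic:teo}, and~\ref{knots:teo} take four steps:
\begin{enumerate}
\item we recognize the fillings of $T_4$ along $\sigma$ and $2\sigma$;
\item we prove Theorem~\ref{hyperbolic:teo};
\item we use it to analyze the filling along $0$, which completes Theorem~\ref{special:teo};
\item we deduce Theorem~\ref{knots:teo}.
\end{enumerate}

\paragraph{Step 1: Surgeries inside the product}
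The diagram of $C_4$ cuts $P$ into two inner regions and an outer one. The inner regions, joined by a half-twisted band at the crossing, give a pair of pants $S\subset H$ bounded by $c_2$, $c_3$, and $C_4$. Adding meridian discs of $C_2$ and $C_3$ to $S$ we get a disc bounded by $C_4$, so $S$ has slope $0$ on $T_4$. The outer region, with a half-twisted band at the crossing, gives a once-punctured M\"obius strip $B\subset H$ bounded by $c_1$ and $C_4$.

The blackboard framing has slope $\sigma$. At a crossing, the framings of the two checkerboard surfaces differ from the blackboard one by one unit, in opposite directions. Hence $B$ has slope $2\sigma$ on $T_4$.

\paragraph{The slope $\sigma$}
Attach to $P\times[0,1/2]$ a small unknotted $1$-handle following the overpass of $C_4$. Call the result $H_-$, and let $H_+$ be the closure of $H\setminus H_-$. We place $C_4$ on the surface $H_-\cap H_+$, so that it runs once along the top of the handle and passes once beneath it. The framing given by this surface is the blackboard one.

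The curve $C_4$ meets the co-core of the handle once. The manifold $H_+$ is also a collar of $P\times\{1\}$ with a $1$-handle attached. The co-core of this second handle is the disc under the arch of the first one, and $C_4$ meets it once too. So the $2$-handle cancels the $1$-handle both in $H_-[C_4]$ and in $H_+[C_4]$, and the surgery turns $H$ into a product cobordism from $P\times\{0\}$ to $P\times\{1\}$.

Now regard $H$ as a solid cylinder in $S^3$ minus two vertical strands, belonging to $C_2$ and $C_3$. We have just shown that blowing down $C_4$ replaces these strands by a pure braid. The blow-down leaves $\alpha_1$ unchanged, subtracts $\sigma$ from $\alpha_2$ and $\alpha_3$, and adds $\sigma$ to the linking number of $C_2$ and $C_3$. The braid is therefore one full twist of sign $\sigma$. A Rolfsen twist of sign $-\sigma$ about $C_1$ removes it, whence
\[
Z_\sigma(\alpha_1,\alpha_2,\alpha_3,\sigma)=
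N\Big(\frac{\alpha_1}{1-\sigma\alpha_1},\ \alpha_2-2\sigma,\ \alpha_3-2\sigma\Big).
\]
For $\alpha_1=-2$ this is point~(1) of Theorem~\ref{special:teo}.

\paragraph{The slope $2\sigma$}
Let $\delta\subset P$ be the arc of Fig.~\ref{curve:fig}. It has both ends on $c_1$ and separates $c_2$ from $c_3$. After an isotopy, $B$ consists of a thin collar of $c_1\times\{1/2\}$ and of a narrow band following $\delta\times\{1/2\}$ with one half twist. Choose a regular neighbourhood $R$ of $T_1\cup(\delta\times\{1/2\})$ in $N$ in which $B$ is properly embedded, and let $U$ be the closure of $N\setminus R$. The surface $R\cap U$ is a copy of $T_1$ with a tube attached. It contains $C_4$ and induces on it the same framing as $B$, so
\[
Z_\sigma(\bullet,\bullet,\bullet,2\sigma)=R[C_4]\cup U[C_4].
\]
The block $R[C_4]$ is a regular neighbourhood of the union of $T_1$ and a M\"obius strip bounded by $c_1$. It is Seifert fibred over the annulus, with $c_1$ as a fibre and with one exceptional fibre, of order $2$. The slope $-2$ has distance $2$ from $c_1$, so the filling along it turns this block into a $D(2,2)$.

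Let $m$ be a meridian of the tube, so that $U[m]$ is $N$ minus a collar of $T_1$. The square $\delta\times[0,1]$ meets $U$ in two discs $E_0$ and $E_1$, lying below and above the tube. The curve $m$ meets each $\partial E_i$ once. So does $C_4$, because along the half twist one side of the band passes below the tube and the other one passes above it. We may assume that $m$ and $C_4$ meet $\partial E_0\cup\partial E_1$ in the same two points.

The discs $E_0,E_1$ cut $U\cap H$ into two solid tori $U_2$ and $U_3$, with $U_i$ adjacent to $T_i$. The surface $A_i=U_i\cap R$ is an annulus, and each of $C_4$ and $m$ crosses it in one spanning arc. These two arcs have the same ends, so they differ by a power of the Dehn twist about the core of $A_i$. This core is joined to $c_i\times\{1/2\}$ by a horizontal annulus in $U_i$, disjoint from $E_0\cup E_1$.

Twisting along these two annuli we get a self-homeomorphism of $U$ that carries $C_4$ to $m$ and acts on $T_2$ and $T_3$ by Dehn twists about the meridians. It extends to a homeomorphism from $U[C_4]$ to $U[m]\cong N$, which shifts the slopes on $T_2$ and $T_3$ by integers. This proves point~(2) of Theorem~\ref{special:teo}.

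\paragraph{Step 2: Hyperbolicity}
Identify the two ends of $H$, and let $L$ be the exterior of $C_4$ in the resulting $P\times S^1$. Now $P\times S^1$ is the exterior of the closed trivial $2$-braid together with its axis, and adding $C_4$ to this link we get a $4$-chain link. If we removed the half twist that produces the crossing of $C_4$, this component would become parallel to the axis, and the chain link would be non-hyperbolic. So $L$ is the exterior of the link in~(B), up to reflection.

The fillings $L(\infty)$ and $L(\sigma)$ of $T_4$ are homeomorphic to $P\times S^1$. Capping off $S$ and $B$, we see that $L(0)$ contains an annulus joining essential curves on two distinct cusps, and $L(2\sigma)$ contains a properly embedded M\"obius strip. These four slopes are therefore exceptional, and by~(B) there are no others.

Let $\alpha_4$ be as in Theorem~\ref{hyperbolic:teo}, so that $L(\alpha_4)$ is hyperbolic. Put
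\[
M=Z_\sigma(\bullet,\bullet,\bullet,\alpha_4),\qquad P_0=P\times\{0\},\qquad P_1=P\times\{1\}.
\]
The surface $P_0\cup P_1$ cuts $M$ into two parts $W$ and $Q$, which are respectively $N$ and $L(\alpha_4)$ cut along $P$. By~(C), the manifold $M$ is hyperbolic and $P_0,P_1$ are essential in it.

\begin{lemma}\label{count:lem}
Let $F\subset M$ be a connected, orientable, incompressible, and boundary-incompressible surface with $\chi(F)<0$. Let $d$ be the sum, over the components of $\partial F$ lying on some $T_i$ with $i\leqslant3$, of their distance from $c_i$. Then
\[
-\chi(F)\geqslant d/2.
\]
The inequality is strict if $d>0$ and only the components on $T_1$ contribute to $d$.
\end{lemma}

\begin{proof}
Isotope $F$ so that $\partial F$ meets $\partial P_0\cup\partial P_1$ minimally and all the arcs and circles of $F\cap(P_0\cup P_1)$ are essential in both surfaces. Cut $F$ along these arcs and circles into \emph{regions}. The curves $\partial P_0\cup\partial P_1$ cut $2d$ arcs out of $\partial F$, which we call \emph{corners}. Each corner runs from $P_0$ to $P_1$. If $k(\Omega)$ is the number of corners of a region $\Omega$, then $k(\Omega)$ is even. There are $d$ arcs of intersection, so
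\begin{equation}\label{euler:eqn}
-\chi(F)=\sum_\Omega\Big(\frac{k(\Omega)}2-\chi(\Omega)\Big),\qquad\sum_\Omega k(\Omega)=2d.
\end{equation}

No region is a disc without corners, since the circles are essential. Suppose that $\Omega\subset W$ is a disc with two corners. Lift it to the universal cover $\matH^3$ of $N$, where the preimage of $P$ is a union of disjoint planes. The corners lie on horospheres, centred at some points $\xi$ and $\xi'$, and the other two sides lie in some of these planes, $\Pi$ and $\Pi'$. A corner joins two distinct parallel lines of its horosphere, so $\Pi\neq\Pi'$. The side in $\Pi$ is an essential arc, so $\xi\neq\xi'$. Both planes then contain the geodesic from $\xi$ to $\xi'$, which is absurd. The same argument in $L(\alpha_4)$ applies if $\Omega\subset Q$.

Every disc region thus has at least four corners. Each term of the first sum in~(\ref{euler:eqn}) is then at least $k(\Omega)/4$, and the inequality follows. If equality holds, every region having corners is a disc with exactly four of them.

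Suppose that equality holds, that $d>0$, and that all the corners lie on $T_1$. The corners lie alternately in $W$ and in $Q$, so there is a disc region $\Omega\subset W$ with four corners. Its boundary lies in the four-holed sphere
\[
\Phi=P_0\cup(T_1\cap W)\cup P_1.
\]
It meets each of $P_0$ and $P_1$ in two essential arcs with ends on $T_1$, that is, in two parallel copies of $\delta$. An arc in $P_0$ joining the two holes of $\Phi$ in $P_0$ then crosses $\partial\Omega$ twice, so these holes lie on the same side of $\partial\Omega$. The same is true for $P_1$. Moreover $\partial\Omega$ is essential in $\Phi$, since it meets the core of $T_1\cap W$ and forms no bigon with it.

Hence $\partial\Omega$ separates the two holes in $P_0$ from the two in $P_1$, and it is homologous to $\pm c_1$. But $\partial\Omega$ bounds a disc in $W$, whereas $c_1=\mu_2+\mu_3$ is non-zero in $H_1(N)$. This contradiction concludes the proof.
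\end{proof}

We now prove Theorem~\ref{hyperbolic:teo}. The manifold $Y=Z_\sigma(-2,\alpha_2,\alpha_3,\alpha_4)$ is a filling of $M$ with non-empty boundary. If it is not hyperbolic, it contains an essential sphere, disc, torus, or annulus. Take the first of these four types that occurs. Among the essential surfaces of this type, choose one $\Sigma$ that meets the filling solid tori of $Y\setminus M$ in the least number $h$ of meridian discs. Since $M$ is hyperbolic, $h\geqslant1$. By minimality $F=\Sigma\cap M$ is incompressible and is not a boundary-parallel annulus. It is therefore boundary-incompressible, and $\chi(F)<0$ by the hyperbolicity of $M$.

A meridian disc contributes $2$ to $d$ if its boundary is on $T_1$, and at least $3$ if its boundary is on $T_2$ or $T_3$. Since $\chi(\Sigma)\geqslant0$, Lemma~\ref{count:lem} gives
\[
h\ \geqslant\ h-\chi(\Sigma)\ =\ -\chi(F)\ \geqslant\ d/2\ \geqslant\ h.
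\]
So these are all equalities. In particular $d=2h>0$, and only the curves on $T_1$ contribute to $d$. This contradicts the last assertion of the lemma, and Theorem~\ref{hyperbolic:teo} is proved.\qed

\paragraph{Step 3: The slope $0$}
The group $H_1(Z_\sigma)$ is free on $\mu_1,\ldots,\mu_4$, and the linking numbers give
\begin{equation}\label{longitudes:eqn}
\begin{aligned}
\lambda_1&=\mu_2+\mu_3, &\qquad \lambda_2&=\mu_1+\mu_3+\mu_4,\\
\lambda_3&=\mu_1+\mu_2-\mu_4, &\qquad \lambda_4&=\mu_2-\mu_3.
\end{aligned}
\end{equation}
Let $X=Z_\sigma(-2,\bullet,\bullet,\bullet)$, which is hyperbolic by Theorem~\ref{hyperbolic:teo}, and write $X(\gamma)$ for the filling of $T_4$ along $\gamma$.

We first show that $X(0)$ is irreducible. By~(\ref{longitudes:eqn}) there is a class $\varphi\in H^1(X)$ taking the values $1,1,1,0$ on $\mu_1,\ldots,\mu_4$, and it vanishes on $H_1(T_4)$. So $\varphi$ is dual to a norm minimizing surface $F$ disjoint from $T_4$, whose norm is positive because $X$ is hyperbolic. The class $\varphi$ also vanishes on $-2\mu_2+\lambda_2$, which by~(A) is the Seifert fibre of $X(\infty)=N(-2,\bullet,\bullet)$. Its extension to $X(\infty)$ is then dual to a union of vertical annuli, so $F$ is not norm minimizing in $X(\infty)$. The one exception allowed by~(D) is therefore $\infty$, and $X(0)$ is irreducible.

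In $X(0)$ the surface $S$ is capped off to an annulus joining $c_2$ to $c_3$. A regular neighbourhood $J$ of the union of this annulus with $T_2\cup T_3$ is the product of a pair of pants and a circle, with $c_2$ and $c_3$ as fibres. Filling $J$ along $\alpha_2$ and $\alpha_3$ gives a $D(q_2,q_3)$.

Let $G_\sigma$ be the closure of $X(0)\setminus J$. A sphere in $G_\sigma$ bounds a ball in $X(0)$, and this ball cannot contain $J$, which meets $\partial X(0)$. So $G_\sigma$ is irreducible. If its boundary were compressible, it would be a solid torus. Then $X(0)$ would be a filling of $J$ along one torus, and its first homology would be $\matZ^2$. However,~(\ref{longitudes:eqn}) gives
\[
H_1(X(0))=\matZ^4/\langle-2\mu_1+\mu_2+\mu_3,\ \mu_2-\mu_3\rangle\cong\matZ^2\oplus\matZ/2\matZ.
\]
This proves point~(3), and completes the proof of Theorem~\ref{special:teo}.\qed

\paragraph{Step 4: The knots}
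We have $\beta_3=t/u$ with $t=s-2u$, so
\[
3n(t+2u)-2t-u=3ns-2s+3u=1
\]
by~(\ref{det:eqn}). Hence $N(-2,\beta_2,\beta_3)=S^3$ by~(A). The exterior of $K$ is the manifold $Z_\sigma(-2,\beta_2,\beta_3,\bullet)$. It is hyperbolic by Theorem~\ref{hyperbolic:teo}, since the denominators $n$ and $|u|$ are at least $3$.

The meridian of $K$ is $\mu_4$. To find its longitude, consider the homomorphism $H_1(Z_\sigma)\to\matZ$ given by
\[
(\mu_1,\mu_2,\mu_3,\mu_4)\longmapsto(ns-u,\ 2ns,\ -2u,\ 1).
\]
By~(\ref{longitudes:eqn}), it maps the three filling slopes as follows:
\begin{align*}
-2\mu_1+\lambda_1&\longmapsto0,\\
(1-2n)\mu_2+n\lambda_2&\longmapsto-n\,(3u+3ns-2s-1)=0,\\
(s-2u)\mu_3+u\lambda_3&\longmapsto u\,(3u+3ns-2s-1)=0.
\end{align*}
It is therefore the linking number with $K$. Its value on $\lambda_4$ is $2(ns+u)=4j+2$, so the longitude of $K$ is $\lambda_4-(4j+2)\mu_4$. In other words, the slope $\gamma$ on $T_4$ is the slope $\gamma+4j+2$ of $K$. Theorem~\ref{special:teo} now gives the second and third columns of Table~\ref{knots:table}.

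We check the last column. Any integer translates of $\beta_2$ and $\beta_3$ have denominators $n\geqslant4$ and $|u|\geqslant3$, and neither $2$ nor $-2/3$ lies in $\{\infty,-3,-2,-1,0\}$. By~(A), all the fillings of $N$ that appear in the table are then hyperbolic. In the four lines marked as toroidal, both blocks consequently have incompressible boundary, and the torus between them is incompressible. This proves point~(1) of Theorem~\ref{knots:teo}.

For point~(2) we keep using the basis $(\mu_4,\lambda_4)$. The slopes $\infty$ and $0$ are exceptional for $K$. By~(E), every exceptional slope lies in the finite set
\[
\Gamma=\{p/q:\ |p|\leqslant8,\ |q|\leqslant8\},
\]
which does not depend on $j$ or $n$. For $\gamma\in\Gamma\setminus\{\infty,0,\sigma,2\sigma\}$, the manifold $X(\gamma)$ is hyperbolic by Theorem~\ref{hyperbolic:teo}. The hyperbolic Dehn filling theorem, applied to these finitely many manifolds, gives an $n_0$ such that they remain hyperbolic when $T_2$ and $T_3$ are filled along slopes with denominators at least $n_0-1$. So none of these slopes $\gamma$ is exceptional for $n\geqslant n_0$. We already know that $\sigma$ is not exceptional either, and point~(2) follows.

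Finally, fix $\sigma$ and $j$ and let $n\to\infty$. Then $|u|\to\infty$ too, so the volume of $K_\sigma(j,n)$ tends to the volume of $X$ while staying strictly below it. It therefore takes infinitely many values, which proves point~(3).\qed

\begin{thebibliography}{99}

\bibitem{Ad} C.~C.~Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem{BL} K.~L.~Baker, J.~Luecke, \emph{Asymmetric L-space knots}, Geom. Topol. \textbf{24} (2020), 2287--2359.

\bibitem{EO} M.~Eudave-Mu\~noz, M.~Ozawa, \emph{Characterization of $3$-punctured spheres in non-hyperbolic link exteriors}, Topology Appl. \textbf{264} (2019), 300--312.

\bibitem{Ga} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds.~II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem{GW} C.~McA.~Gordon, Y.-Q.~Wu, \emph{Toroidal Dehn fillings on hyperbolic $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no.~909.

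\bibitem{IM} K.~Ichihara, T.~W.~Mattman, \emph{Boundary slopes (nearly) bound exceptional slopes}, arXiv preprint (2023).

\bibitem{La} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{LM} M.~Lackenby, R.~Meyerhoff, \emph{The maximal number of exceptional Dehn surgeries}, Invent. Math. \textbf{191} (2013), 341--382.

\bibitem{MP} B.~Martelli, C.~Petronio, \emph{Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. \textbf{14} (2006), 969--1026.

\bibitem{MPR} B.~Martelli, C.~Petronio, F.~Roukema, \emph{Exceptional Dehn surgery on the minimally twisted five-chain link}, Comm. Anal. Geom. \textbf{22} (2014), 689--735.

\bibitem{NR} W.~D.~Neumann, A.~W.~Reid, \emph{Arithmetic of hyperbolic manifolds}, in: Topology~'90, de Gruyter, Berlin, 1992, 273--310.

\bibitem{Ni} Y.~Ni, \emph{Dehn surgeries on knots in product manifolds}, J. Topol. \textbf{4} (2011), 799--816.

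\bibitem{Te} M.~Teragaito, \emph{Hyperbolic knots with three toroidal Dehn surgeries}, J. Knot Theory Ramifications \textbf{17} (2008), 1051--1061.

\bibitem{Th} W.~P.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
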